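\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\ff}{\mathbf f}
\newcommand{\XX}{\mathbf X}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\ve}{\varepsilon}
\newcommand{\up}{\underline p}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
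\newtheorem{proposition}{Proposition}[section]
\newtheorem*{proba}{Problem A}
\newtheorem*{probb}{Problem B}
\newtheorem*{probm}{Problem M}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Three-dimensional stability of direct Mach configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every direct Mach configuration of a polytropic gas with subsonic downstream flow is structurally stable, for the three-dimensional steady full Euler equations, under small analytic perturbations of the incoming flow and of the exit pressure. The perturbations are periodic along the triple line and have no other symmetry. No transversality or spectral hypothesis is made. The triple line is a free edge: it slides along the incident shock, and the data determine it up to its mean position. Stream-surface coordinates fix the three unknown surfaces. For each Fourier mode, the linearized pressure then solves one divergence-form equation with discontinuous coefficients across the slip surface and nonlocal conditions on the shocks. The main step is a Liouville theorem for this equation, proved by following a nodal domain out of the corner and comparing with explicit supersolutions.
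\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

When a shock cannot be reflected regularly from a wall, the point of reflection leaves the wall. The incident shock, the reflected shock and a third shock, the Mach stem, then meet, and a slip surface trails from their intersection. Mach \cite{Mach} observed this pattern, and von Neumann \cite{vN} described it by constant states and shock polars; see \cite{CF}. That description is planar. In space the four surfaces meet along a curve, the \emph{triple line}, and one has to ask whether the configuration survives perturbations that vary along this curve.

The stability theory of Mach configurations began with the work of Shuxing Chen on steady direct configurations \cite{Chen1}, pseudo-stationary ones \cite{Chen2}, and those with supersonic flow behind the reflected shock \cite{Chen3}. The monograph \cite{Book} surveys this theory and its open problems. Fang, Liu and Yuan \cite{FLY} proved a uniqueness theorem for flat configurations. Recently J.~Chen, Deng and You \cite{CDY} proved local stability of subsonic direct configurations in a class that allows corner singularities, assuming that the two shock polars cross transversally. All of these results are two-dimensional, and in the steady ones the triple point is fixed in advance.

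In three dimensions the ingredients have been studied separately. For transonic shocks in ducts and shells we refer to Chen and Yuan \cite{CY} and to Liu, Xu and Yuan \cite{LiuXuYuan}. In the latter work the pressure solves a nonlocal elliptic problem, and a spectral condition is imposed on the background. For shocks attached to the edge of a wedge in potential flow, weak transonic shocks are stable \cite{ChenFang,CCX}, whereas an instability result is known for strong ones \cite{LiXuYin}. Steady contact discontinuities have been treated in supersonic flow \cite{WY} and in axisymmetric subsonic flow \cite{BP,BY}.

We prove here that all subsonic direct Mach configurations are stable under three-dimensional analytic perturbations. To our knowledge, this is the first stability theorem for a Mach configuration without a continuous symmetry. Its form differs from that of the planar theorems. The polars always cross transversally (Lemma~\ref{lem-polar}), but with the orientation of a strong shock on a wedge. The resulting constraint at the edge is met by the motion of the triple line, which therefore becomes an unknown.

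Several of our tools come from earlier work. Lagrangian coordinates were used for Mach configurations in \cite{Chen1}. The treatment of both sides of the slip line by one divergence-form equation with discontinuous, nonsymmetric coefficients is taken from \cite{CDY}. Analytic spaces are a classical setting for vortex sheets \cite{SSBF,CO}. Lemma~\ref{lem-planar} adapts Morrey's H\"older estimate \cite{Morrey} and the usual inversion of the Beltrami operator \cite{AIM}.

Let $(x,y,z)\in\R^2\times\T$, where $\T=\R/2\pi\mathbb Z$. The steady Euler equations for $U=(\rho,\uu,p)$, $\uu=(u,v,w)$, are
\begin{equation}\label{euler}
\dv(\rho\uu)=0,\qquad \dv(\rho\uu\otimes\uu)+\nabla p=0,\qquad \dv(\rho\uu B)=0,
\end{equation}
where $B=\frac12|\uu|^2+\frac{\gamma p}{(\gamma-1)\rho}$ and $\gamma>1$. The entropy function is $K=p\rho^{-\gamma}$, and the Mach number is $M=|\uu|\sqrt{\rho/(\gamma p)}$.

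{\bf Conditions on discontinuity surfaces.} Across a surface with normal $\mathbf n$, a piecewise continuous weak solution satisfies the Rankine--Hugoniot conditions
\begin{equation}\label{RH}
[\rho\uu\cdot\mathbf n]=0,\qquad[\rho(\uu\cdot\mathbf n)\uu+p\mathbf n]=0,\qquad[\rho B\,\uu\cdot\mathbf n]=0 .
\end{equation}
The surface is a shock if gas crosses it and the pressure rises. It is a slip surface if
\begin{equation}\label{slip}
\uu\cdot\mathbf n=0\ \text{ on both sides},\qquad [p]=0 .
\end{equation}

A \emph{subsonic direct Mach configuration} consists of four constant states with $w=0$, separated by four half-planes that issue from the $z$-axis. The incident shock $S_0^I$ points in the direction of a unit vector $\mathbf e=(e_1,e_2)$ and leads from $U_0^{I-}$ to $U_0^{I+}$. The reflected shock $S_0^+$ and the Mach stem $S_0^-$ are
\[
S_0^\pm=\{\pm y=\kappa_\pm x,\ x>0\},\qquad 0<\kappa_\pm<\infty .
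\]
They lead from $U_0^{I\pm}=(\rho^I_\pm,(u^I_\pm,v^I_\pm,0),p^I_\pm)$ to the states
\[
U_0^\pm=(\rho_\pm,(q_\pm,0,0),p_0),\qquad q_\pm>0,\quad M_\pm<1 ,
\]
which are separated by the slip plane $\{y=0,\ x>0\}$. Thus $p^I_-<p^I_+<p_0$. We fix such a configuration, a length $l>0$ and a number $r>0$.

For a real analytic function $f$ near a real set, let $\|f\|_*$ be the supremum of its holomorphic extension to the complex $2r$-neighbourhood of that set, taken in the maximum norm. The data are
\begin{itemize}
\item states $U^{I\pm}$, analytic near $\overline{S_0^\pm}\cap\{x\le l\}$;
\item a surface $S^I=\{e_1y-e_2x=\iota(e_1x+e_2y,z)\}$, with $\iota$ analytic near $\{0\}\times\T$;
\item an exit pressure $p_e(y,z)$, analytic near $[-\kappa_-l,\kappa_+l]\times\T$.
\end{itemize}
Their size is
\[
\ve:=\sum_\pm\|U^{I\pm}-U_0^{I\pm}\|_*+\|\iota\|_*+\|p_e-p_0\|_* .
\]

\begin{definition}\label{def-adm}
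The incoming flow is {\bf admissible} if $U^{I\pm}$ solve \eqref{euler} and satisfy \eqref{RH} across $S^I$ near the $z$-axis.
\end{definition}

\begin{proba}
Find a constant $c$, a triple line $\{(x_T(z),y_T(z),z)\}\subset S^I$ with
\begin{equation}\label{mean}
\int_\T(e_1x_T+e_2y_T)\,dz=0,
\end{equation}
three graphs $S^-,\Gamma,S^+$ over $\{x_T(z)\le x\le l\}$ that issue from this line and bound regions $\Omega^-,\Omega^+$, and states $U^\pm\in C^0(\overline{\Omega^\pm})$, such that
\begin{enumerate}
\item $U^\pm$ is a weak solution of \eqref{euler} in $\Omega^\pm$;
\item $U^{I\pm}$ and $U^\pm$ satisfy \eqref{RH} on $S^\pm$;
\item \eqref{slip} holds on $\Gamma$;
\item $p=p_e+c$ on $\{x=l\}$.
\end{enumerate}
\end{proba}

Condition \eqref{mean} removes the translations along $S_0^I$. A free constant in the exit pressure is already needed for a plane transonic shock in a duct \cite{CY}.

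\begin{theorem}\label{thm1}
For every subsonic direct Mach configuration and all $l,r>0$, there are $\alpha\in(0,1)$ and $\ve_0,C>0$ with the following property. If $\ve\le\ve_0$, then {\bf Problem A} has a solution with
\begin{equation}\label{est-main}
\sum_\pm\|U^\pm-U_0^\pm\|_{C^0}+\|p-p_0\|_{C^\alpha}+|c|+\sup_{|\operatorname{Im}z|<r}|(x_T,y_T)|\le C\ve .
\end{equation}
The graphs $S^\pm$ and $\Gamma$ are $C\ve$-close in $C^{1,\alpha}$ to the background planes. The solution is unique near the background in the class of Definition~\ref{def-class}, and in that class it is a Lipschitz function of the data.
\end{theorem}

The proof runs as follows. In coordinates adapted to stream surfaces, the Euler system becomes a planar elliptic system for the flow slope and the pressure, coupled to transport equations. The coupling involves only derivatives along the triple line. These are absorbed by letting the radius of analyticity decrease slowly downstream, so the theorem reduces to a linear estimate that is uniform in the Fourier mode. By compactness, this estimate follows from a Liouville theorem. An energy identity proves the Liouville theorem except in one case, that of a mode which displaces the triple line. We exclude such a mode by a nodal domain argument, which uses three inequalities valid for all subsonic direct configurations.

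\begin{remark}[Scope of the result]\label{rem-scope}
The theorem concerns steady flow in a truncated domain. It does not cover supersonic flow behind the reflected shock, or perturbations that are merely smooth. The following computation explains the analytic setting. Adding a small constant $w_0$ to $w$ gives another constant configuration. Its slip plane has linear modes $e^{k(\nu x+iz)}$, $k>0$, where
\[
\sum_\pm\frac{\rho_\pm(q_\pm\nu+iw_0)^2}{\sqrt{1-\nu^2+\rho_\pm(q_\pm\nu+iw_0)^2/(\gamma p_0)}}=0 .
\]
As $w_0\to0$, one root satisfies
\[
\operatorname{Re}\nu\sim|w_0|\frac{\sqrt{\rho_+\rho_-}\,|q_+-q_-|}{\rho_+q_+^2+\rho_-q_-^2}>0 .
\]
Thus modes that grow downstream at a rate proportional to $k$ occur arbitrarily near the background. We do not prove a nonlinear ill-posedness result.
\end{remark}

\begin{corollary}\label{cor-mach}
If the incoming flow is admissible, the solution in Theorem~\ref{thm1} forms with $S^I$ a three-dimensional Mach configuration near the triple line, with subsonic flow on both sides of $\Gamma$. No other curve on $S^I$ satisfying \eqref{mean} is the triple line of a nearby solution of the same class with the same data.
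\end{corollary}

Section~\ref{sec-coord} transfers Problem A to a fixed domain. Section~\ref{sec-linear} contains the shock polar inequalities and the linearization. The problem for a single Fourier mode is solved in Section~\ref{sec-mode}, and the nonlinear problem in Section~\ref{sec-final}.

\section{Reformulation of {\bf Problem A} in stream-surface coordinates}\label{sec-coord}

Let $T_L=\{0<\xi<L,\ -\kappa_-\xi<\psi<\kappa_+\xi\}$ and $T=T_l$. This triangle has a vertex $O$ at the origin, shock sides $\Sigma^\pm$ and an exit side $\Sigma^e$. The segment $\Gamma_0\subset\{\psi=0\}$ divides it into halves $T^\pm$. Set
\[
Q_\pm=\rho_\pm q_\pm^2=\gamma p_0M_\pm^2,\qquad A_\pm=\frac{1-M_\pm^2}{Q_\pm},\qquad\Delta_\pm=p_0-p^I_\pm .
\]
A background constant written without its sign takes its $\pm$ value on $T^\pm$. With $\xi_0=|\psi|/\kappa$, define
\[
f^\flat(\xi,\psi)=f(\xi_0,\psi),\qquad \CJ f(\xi,\psi)=\int_{\xi_0}^\xi f(\xi',\psi)\,d\xi' .
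\]

{\bf Function spaces.} Let $\alpha$ and $\lambda_0$ be the constants of Lemma~\ref{lem-planar} and Proposition~\ref{prop-liouville}. Put $\lambda=\min(\lambda_0,r/(2l))$, $\jap k=\max(1,|k|)$ and $E_k=e^{(r-\lambda\xi)|k|}$. For functions on $T$, extended by zero, set
\begin{gather*}
|f|_{C,k}=\sup E_k|f|,\qquad
|f|_{M,k}=\sup_{P\in\R^2,\ t\le1/\jap k}(\jap kt)^{-\alpha}\|E_kf\|_{L^2(B_t(P))},\\
|f|_{W,k}=|f|_{C,k}+|\nabla f|_{M,k},\qquad |f|_{S,k}=|f'|_{C,k}+\jap k|f|_{C,k}.
\end{gather*}
These norms are used, in order, for functions continuous on each $\overline{T^\pm}$, for functions in $L^2(T)$, for functions in $H^1(T)$, and for $C^1$ functions of $\xi$ alone. For $f=\sum f_ke^{ikz}$, the spaces $\CC,\CM,\CW,\CS$ carry the corresponding norms $\sum\jap k|f_k|_{\cdot,k}$. By Morrey's lemma, $\CW\subset C^\alpha(\overline T\times\T)$. Elements of $\CC$ have continuous $z$-derivatives of all orders on each half.

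\begin{lemma}\label{lem-spaces}
The spaces $\CC,\CW,\CS$ are Banach algebras, and $\CS\subset\CW\subset\CC\subset\CM$. The following maps are bounded:
\begin{gather*}
(f,g)\mapsto fg:\CC\times\CM\to\CM,\qquad (f,g)\mapsto\CJ(fg_z):\CC\times\CC\to\CC,\\
\partial_z:\CC\to\CM,\qquad\partial_z:\CS\to\CW,\qquad f\mapsto f^\flat:\CC\to\CC,\qquad\CJ:\CM\to\CM .
\end{gather*}
\end{lemma}

\begin{proof}
We have $E_{j+k}\le E_jE_k$ and $\jap{j+k}\le2\jap j\jap k$, so $\CC$ and $\CS$ are algebras. A disc of radius $t\ge1/\jap k$ is covered by $C(\jap kt)^2$ discs of radius $1/\jap k$. Hence
\[
|f_jg_k|_{M,j+k}\le C\max\big(1,\jap k/\jap{j+k}\big)|f_j|_{C,j}|g_k|_{M,k}.
\]
Summation gives the bound on $\CC\times\CM$, and then $\CW$ is an algebra. The inclusions and the bounds for $\partial_z$ follow from $\jap k|f|_{M,k}\le C|f|_{C,k}$. Since $E_k$ decreases in $\xi$, we have $|f^\flat|_{C,k}\le|f|_{C,k}$.

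Finally, $\CJ f$ is an integral of translates of $f$ in $\xi$, and $E_k(\xi)=e^{-\lambda|k|t}E_k(\xi-t)$. Thus $\CJ$ has norm at most $\min(l,1/(\lambda|k|))$ in both $|\cdot|_{C,k}$ and $|\cdot|_{M,k}$. This gives
\[
\|\CJ(fg_z)\|_\CC\le C\sum_{j,k}|f_j|_{C,j}|k||g_k|_{C,k}\le C\|f\|_\CC\|g\|_\CC.\qedhere
\]
\end{proof}

{\bf The unknowns.} A hat denotes the deviation from the background value. Our unknown is a small real element
\[
\XX=(\ww,V,\sigma^\pm,c)\in\mathbb X:=\CW^2\times\CC^4\times\CS^2\times\R,\qquad \ww=(\theta,\hat p),\quad V=(\varpi,\hat m,\hat B,\hat K),
\]
where the background value of $m$ is $\rho_\pm q_\pm$. It defines a geometry. The triple line is determined by
\begin{equation}\label{def-edge}
\sigma^\pm(0,z)=\Delta_\pm(\pm y_T/\kappa_\pm-x_T),
\end{equation}
and we put
\begin{equation}\label{def-XY}
X=\xi+x_T(z)(1-\xi/l),\qquad s^\pm=\pm\kappa_\pm(X+\sigma^\pm/\Delta_\pm),\qquad Y=(s^\pm)^\flat+\CJ\theta .
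\end{equation}
Since $s^\pm(0,z)=y_T(z)$, the function $Y$ is continuous across $\Gamma_0$. Moreover,
\begin{equation}\label{dY}
Y_\xi=\theta,\qquad Y_\psi=\pm\kappa^{-1}(s^\pm_\xi-\theta)^\flat+\CJ\theta_\psi,\qquad Y_z=(s_z^\pm)^\flat+\CJ\theta_z .
\end{equation}
By Lemma~\ref{lem-spaces}, $Y-\psi\in\CW$ and $Y_z\in\CC$. The map $\Phi=(X,Y,z)$ sends $\Sigma^\pm\times\T$ and $\Gamma_0\times\T$ to the surfaces $S^\pm$ and $\Gamma$.

The density is $\rho=(p/K)^{1/\gamma}$. The velocity is tangent to the surfaces $\psi=\text{const}$:
\[
\uu=\mathsf u\,(\Phi_\xi+\omega\Phi_z),\qquad \uu\cdot\Phi_z=q_\pm(\varpi+X_z),\qquad \tfrac12|\uu|^2=B-\tfrac{\gamma p}{(\gamma-1)\rho}.
\]
Near the background these relations determine $\mathsf u$ and $\omega$, and hence $U$ and $J:=m/(\rho\mathsf uX_\xi)$, as analytic functions of
\[
\CU=(\ww,V,X_\xi-1,X_z,Y_z)\in\CC^9 .
\]
Write $D=\partial_\xi+\omega\partial_z$. Let $\mathcal R(U^I,\mathbf n)$ be the state behind a shock with incoming state $U^I$ and normal $\mathbf n$; it is analytic near the background.

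\begin{probb}
Find $\XX\in\mathbb X$ such that, in $T^\pm\times\T$,
\begin{gather}
mDv+X_\xi p_\psi=0,\qquad\theta_\psi=J_\xi,\label{B1}\\
m_\xi+(m\omega)_z=0,\qquad D(\uu\cdot\Phi_z)=\uu\cdot D\Phi_z-\frac{p_z}{\rho\mathsf u},\qquad DB=DK=0;\label{B2}
\end{gather}
on $\Sigma^\pm\times\T$, with $\mathbf n$ normal to $S^\pm$,
\begin{equation}\label{B3}
U=\mathcal R(U^{I\pm}\circ\Phi,\mathbf n),\qquad J=\pm\kappa^{-1}(s^\pm_\xi-\theta);
\end{equation}
$p=p_e(Y,z)+c$ on $\Sigma^e\times\T$; and the triple line lies on $S^I$ and satisfies \eqref{mean}.
\end{probb}

\begin{definition}\label{def-class}
A solution of Problem A is {\bf generated by} $\XX\in\mathbb X$ if $Y_\psi=J$ and its triple line, its surfaces, its constant $c$ and $U\circ\Phi$ are those constructed above. The uniqueness in Theorem~\ref{thm1} refers to solutions generated by elements of a fixed small ball of $\mathbb X$.
\end{definition}

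\begin{lemma}\label{lem-equiv}
A small $\XX\in\mathbb X$ solves Problem B if and only if it generates a solution of Problem A.
\end{lemma}

\begin{proof}
By \eqref{dY}, the identity $Y_\psi=J$ is equivalent to the second equations in \eqref{B1} and \eqref{B3}. When it holds, $\Phi$ is $C^1$-close to the identity on each closed half. It is then bi-Lipschitz, with Jacobian $X_\xi J$.

Under this change of variables, $X_\xi J\dv(\rho\uu f)$ becomes $(mf)_\xi+(m\omega f)_z$ in the sense of distributions. Also $p\in H^1$, and all $z$-derivatives are continuous. Therefore either \eqref{B2} or \eqref{euler} implies that the state variables have $\xi$-derivatives in $L^2$, and the chain rule applies. The system \eqref{euler} is thus equivalent to
\[
m_\xi+(m\omega)_z=0,\qquad DB=0,\qquad\rho\mathsf u\,D\uu+\nabla p=0 .
\]
The components of the last equation along $\uu$, $\Phi_z$ and $(0,1,0)$ are, respectively, $DK=0$, the second equation in \eqref{B2}, and the first equation in \eqref{B1}. Condition \eqref{slip} holds because $\uu$ is tangent to $\Gamma$ and $\hat p\in\CW$. The remaining conditions of the two problems coincide.
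\end{proof}

It therefore suffices to prove the following.

\begin{theorem}\label{thm2}
There are $\ve_0,R_0,C>0$ such that, for $\ve\le\ve_0$, {\bf Problem B} has exactly one solution with $\|\XX\|\le R_0$. It satisfies $\|\XX\|\le C\ve$ and is a Lipschitz function of the data.
\end{theorem}

\section{Linearization}\label{sec-linear}

We recall the oblique shock relations \cite{CF}. Let a shock lead from state $1$ to state $2$ and make acute angles $\beta_1,\beta_2$ with the two velocities. Put $\mu=\frac{\gamma-1}{\gamma+1}$, $\delta=\beta_1-\beta_2$, $\Delta=p_2-p_1$ and $j=|\uu_1-\uu_2|$. Then $q_1\cos\beta_1=q_2\cos\beta_2$, and
\begin{equation}\label{oblique}
\begin{gathered}
\vartheta:=\frac{\rho_1}{\rho_2}=\frac{p_1+\mu p_2}{p_2+\mu p_1}=\frac{\tan\beta_2}{\tan\beta_1},\qquad j^2=\Delta\Big(\frac1{\rho_1}-\frac1{\rho_2}\Big),\\
(1-\mu)\rho_1q_1^2\sin^2\beta_1=p_2+\mu p_1,\qquad j\cos\beta_1=q_2\sin\delta,\\
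(1-\mu)\rho_2q_2^2\sin^2\beta_2=p_1+\mu p_2,\qquad j\cos\beta_2=q_1\sin\delta .
\end{gathered}
\end{equation}
In particular, the downstream normal Mach number $M_n=M_2\sin\beta_2$ satisfies
\begin{equation}\label{Mn}
M_n^2=\frac{p_1+\mu p_2}{(1+\mu)p_2}<\vartheta,\qquad\text{and}\qquad M_2<1\iff\cot^2\beta_2<\frac{\Delta}{p_1+\mu p_2}.
\end{equation}
On $S_0^\pm$ we have $\tan\beta_2=\kappa_\pm$, $u^I_\pm>0$ and $\pm v^I_\pm<0$.

Let $\delta_\pm(p)$ be the deflection produced by a shock from $U_0^{I\pm}$ to the pressure $p$. The incident shock turns $\uu^I_-$ into $\uu^I_+$, so
\begin{equation}\label{three}
\delta_-(p^I_+)=\delta_+(p_0)+\delta_-(p_0).
\end{equation}
Define
\[
\tau_\pm=\delta_\pm'(p_0),\qquad \ell_\pm=\Delta_\pm(\pm e_2/\kappa_\pm-e_1).
\]

\begin{lemma}\label{lem-polar}
Every subsonic direct Mach configuration satisfies
\begin{enumerate}
\item[(a)] $\tau_++\tau_-<0$;
\item[(b)] $M_-<M_+$ and $\kappa_+^2(M_+^2+M_-^2)>M_+^4$;
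\item[(c)] $\ell_+\ell_->0$.
\end{enumerate}
\end{lemma}

Part (a) shows that the transversality hypothesis of \cite{CDY} always holds for these configurations.

\begin{proof}
(a) Fix state $1$. Put $\varsigma=\sin^2\beta_1$ and $\Pi=\Delta/(\rho_1q_1^2)$. Then
\[
\Pi=(1-\mu)(\varsigma-M_1^{-2})=(1-\vartheta)\varsigma,\qquad\tan\delta=\frac g{1-\Pi},\qquad g=\Pi\sqrt{\frac{1-\varsigma}\varsigma}.
\]
The function $g$ is strictly concave; this is the convexity of the velocity polar, cf.\ \cite{Elling}. Indeed,
\[
\frac{d^2g}{d\varsigma^2}=-(1-\mu)\frac{\varsigma(1-M_1^{-2})+3M_1^{-2}(1-\varsigma)}{4\varsigma^{5/2}(1-\varsigma)^{3/2}}<0 .
\]
Differentiating in $\Pi$ gives $(1-\Pi)(\tan\delta)''=g''+2(\tan\delta)'$. Hence $\delta''<0$ wherever $\delta'\le0$, so $\delta$ first increases and is then decreasing and concave. By \eqref{three}, $p_0$ lies on the decreasing part of $\delta_-$. The tangent line there lies above the whole graph. Evaluating it at $p^I_+$ gives $\Delta_+\tau_-\le-\delta_+(p_0)$.

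For the reflected shock, \eqref{Mn} gives $\vartheta\varsigma/(1-\varsigma)=\tan^2\beta_2/\vartheta>1$. Thus $1-\Pi=1-\varsigma+\vartheta\varsigma>2(1-\varsigma)$, and logarithmic differentiation yields
\[
\Delta_+\tau_+=\sin\delta\cos\delta\Big(1+\frac\Pi{1-\Pi}-\frac{\Pi}{2(1-\mu)\varsigma(1-\varsigma)}\Big)<\delta_+(p_0).
\]
Adding the two inequalities proves (a).

(b) The first claim is the triple-shock entropy theorem \cite{HM}. To verify it, let $R(t)=(t+\mu)/(1+\mu t)$. Then $R(t)R(t')-R(tt')$ has the sign of $(t-1)(t'-1)(tt'-1)$, so $\rho_+>\rho_-$. Since $p$ and $B$ agree on the two sides, $M_+>M_-$.

For the second claim, normalize $p^I_+=1$, and write $a=p^I_-$, $P=p_0$ and $t=(P-1)/(1+\mu P)$. By \eqref{Mn}, $\kappa_+^{-2}<t$ and $M_-^2>\mu/(1+\mu)$. Since $M_+<1$, it suffices to prove
\begin{equation}\label{t-bound}
t\le\frac{1+2\mu}{1+\mu},
\end{equation}
for then $\kappa_+^2(M_+^2+M_-^2)\ge\kappa_+^2M_+^2(1+M_-^2)>M_+^2$. We may assume $t>1$, that is, $E:=(1-\mu)P-2>0$.

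Attach to each state the number $(1-\mu)\rho q^2-\mu p$. Across a shock its values satisfy
\[
N_1-p_2=\vartheta(N_2-p_1)=(1-\mu)\rho_1q_1^2\cos^2\beta_1>0 .
\]
Let $N>P$ be its value at $U_0^{I+}$. Its value at $U_0^{I-}$ is
\[
N_-(a)=1+(N-a)\frac{a+\mu}{1+\mu a}>P .
\]
Let $Q^I=\rho^I_+|\uu^I_+|^2$. By \eqref{oblique}, the incident deflection satisfies
\[
\frac{Q^I\sin^2\delta_-(1)}{1-\mu}=\Theta(a):=\frac{(1-a)^2}{a+\mu}\,\frac{N_-(a)-1}{N_-(a)+\mu a}=\frac{(1-a)^2}{a+\mu+(1+\mu a)^2/(N-a)} .
\]
For the reflected shock, \eqref{oblique} and $(1-\mu)Q_+<(1+\mu)P$ give
\[
\frac{Q^I\sin^2\delta_+(P)}{1-\mu}=\frac{(P-1)^2(N-P)}{(1+\mu P)(1-\mu)Q_+}>\frac{t(P-1)(N-P)}{(1+\mu)P}.
\]
By \eqref{three}, $\Theta(a)$ exceeds the last expression. The function $\Theta$ decreases on $(-\mu,1)$. Since $N_-(-\mu)=1$, there is $a_*\in(-\mu,a)$ with $N_-(a_*)=P$. This equation reads
\[
(N-P)(a_*+\mu)=(1-a_*)(E+1-a_*).
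\]
As $1-a_*<1+\mu P$ and $E+1+\mu P=P-1$, we obtain
\[
\Theta(a)<\Theta(a_*)=(N-P)\frac{1-a_*}{E+1-a_*}\,\frac{P-1}{P+\mu a_*}<\frac{(N-P)(P-1)}{t(P-\mu^2)} .
\]
Comparing the two bounds and using $P>2/(1-\mu)$, we find
\[
t^2<\frac{(1+\mu)P}{P-\mu^2}<\frac{2(1+\mu)}{2-\mu^2(1-\mu)}\le\Big(\frac{1+2\mu}{1+\mu}\Big)^2 .
\]
The last inequality is equivalent to $\mu(1-\mu)\big((1+2\mu)^2-2\big)\le2$, whose left side is at most $7/4$. This proves \eqref{t-bound}.

(c) The $y$-momentum condition on $S_0^\pm$ gives
\[
\rho^I_\pm u^I_\pm|v^I_\pm|\,(\pm e_2-\kappa_\pm e_1)=e_1\big(\rho^I_\pm(v^I_\pm)^2+p^I_\pm-p_0\big)-e_2\rho^I_\pm u^I_\pm v^I_\pm .
\]
By the same condition on $S_0^I$, the right side is independent of the sign. It is not zero, because $\mathbf e$ cannot be parallel to both shocks.
\end{proof}

For each of the shocks $S_0^\pm$, set
\begin{equation}\label{def-hn}
h=\frac{\Delta}{2(p^I+\mu p_0)}=\frac{1-M_n^2}{2M_n^2},\qquad n=h(1+\kappa^2).
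\end{equation}
Along the polar, $dp/d\beta_1=2(p^I+\mu p_0)/\kappa$ at the background, so the slope of the shock varies at the rate $d\kappa/dp=\kappa n/\Delta$. Differentiating the $y$-momentum condition gives $1=\kappa Q\tau+\rho^Iu^I|v^I|\,d\kappa/dp$. By \eqref{oblique},
\begin{equation}\label{vI}
\rho_\pm q_\pm|v^I|=\frac\Delta\kappa,\qquad\rho^Iu^I=\rho_\pm q_\pm\frac{\vartheta+\kappa^2}{1+\kappa^2}.
\end{equation}
Consequently
\begin{equation}\label{obl}
1-\kappa Q\tau=h(\vartheta+\kappa^2)>0 .
\end{equation}

{\bf The interior equations.} The expression $D\Phi_z=\partial_z\Phi_\xi+\omega\partial_z\Phi_z$ contains only $z$-derivatives of $\CU$. The $\xi$-derivatives of the last three components of $\CU$ are $0$, $\partial_zX_\xi$ and $\theta_z$. Hence \eqref{B2} expresses $V_\xi$ as an analytic matrix function of $\CU$ applied to $\CU_z$. We substitute this expression into \eqref{B1}.

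To first order, $\omega=\varpi$, $v=q_\pm\theta$ and $J=m/(\rho|\uu|)$, and the $p$-derivative of $J$ is $A$. With
\[
\CD\ww:=\big(\theta_\xi+\hat p_\psi/Q,\ \theta_\psi-A\hat p_\xi\big),
\]
equations \eqref{B1}--\eqref{B2} therefore become
\begin{align}
\CD\ww+(0,\varpi_z)&=\mathcal G_1(\CU)\ww_\xi+\mathcal G_2(\CU)\CU_z,\label{N1}\\
V_\xi+(\hat p_z/Q,\ \rho_\pm q_\pm\varpi_z,\ 0,\ 0)&=\mathcal G_3(\CU)\CU_z,\label{N2}
\end{align}
where the $\mathcal G_i$ are analytic on each half and $\mathcal G_i(0)=0$.

{\bf The boundary conditions.} The right sides of \eqref{B3} depend on $\sigma^\pm_\xi$ and on
\[
\CZ^\pm=\big((U^{I\pm}-U^{I\pm}_0)(X,s^\pm,z),\ X_\xi-1,\ X_z,\ \sigma^\pm_z\big).
\]
Since $n\ne0$, the pressure condition can be solved for $\sigma^\pm_\xi$. Thus \eqref{B3} expresses $\sigma_\xi^\pm$, $\theta$ and $V$ on $\Sigma^\pm$ as analytic functions of $(\hat p,\CZ^\pm)$. We compute their linear parts for an unperturbed incoming flow.

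The reflection $z\mapsto-z$ shows that $X_z$ and $\sigma_z^\pm$ enter only $\varpi$. The slope of $S^\pm$ is $\pm\kappa(1+\sigma^\pm_\xi/(\Delta X_\xi))$, so $\sigma^\pm_\xi=n\hat p$ and $\theta=\pm\tau\hat p$. Next, $\uu\cdot\Phi_z=\uu^I\cdot\Phi_z$ on a shock, and $u^I\pm\kappa v^I=q_\pm$. Together with \eqref{vI}, this gives $Q\varpi=-\sigma^\pm_z$. Finally, $(\hat m,\hat B,\hat K)$ is a linear function $\mathsf L(\hat p,X_\xi-1)$.

By \eqref{def-edge}, $\ell_-\sigma^+(0,z)-\ell_+\sigma^-(0,z)$ is a nonzero linear form in $(x_T,y_T)$ that vanishes at $\mathbf e$. It therefore equals $C_*(e_1y_T-e_2x_T)$ with $C_*\ne0$.

We integrate \eqref{N2} from the shocks and write $\chi=(\sigma^\pm)^\flat+\CJ\hat p$. Problem B then consists of \eqref{mean} and
\begin{equation}\label{Lin}
\begin{gathered}
\CD\ww+(0,\varpi_z)=\ff,\qquad Q\varpi+\chi_z=F,\\
(\hat m,\hat B,\hat K)-\mathsf L(\hat p,X_\xi-1)^\flat+(\rho_\pm q_\pm\CJ\varpi_z,0,0)=\mathbf F,\\
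\theta\mp\tau\hat p=g^\pm,\qquad\sigma^\pm_\xi-n\hat p=G^\pm\quad\text{on }\Sigma^\pm,\\
\hat p-c=g^e\quad\text{on }\Sigma^e,\qquad\ell_-\sigma^+(0,z)-\ell_+\sigma^-(0,z)=g^0 .
\end{gathered}
\end{equation}
Here $\ff$ is the right side of \eqref{N1}, and
\begin{equation}\label{data}
\begin{gathered}
(F/Q,\mathbf F)=\mathcal H_1(\hat p,\CZ^\pm)^\flat+\CJ(\mathcal G_3(\CU)\CU_z),\qquad(g^\pm,G^\pm)=\mathcal H_2(\hat p,\CZ^\pm),\\
g^e=(p_e-p_0)(Y,z),\qquad g^0=C_*\,\iota(e_1x_T+e_2y_T,z).
\end{gathered}
\end{equation}
The functions $\mathcal H_i$ are analytic. They vanish to second order at the origin when the first argument of $\CZ^\pm$ is zero. We regard $g^\pm$, $G^\pm$ and $g^e$ as functions on all of $T\times\T$.

\section{A boundary value problem for one Fourier mode}\label{sec-mode}

In this section we write $p$ for $\hat p$. Consider a mode $k\ne0$ of \eqref{Lin}. We eliminate $\varpi$ and multiply $\xi,\psi,\sigma^\pm,\chi$ by $|k|$. This gives the following problem on $T_L$, where $L=|k|l\ge l$.

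\begin{probm}
Find $\ww=(\theta,p)$ and $\sigma^\pm(\xi)$ such that, with $\chi=(\sigma^\pm)^\flat+\CJ p$,
\begin{gather*}
\CD\ww+(0,\chi/Q)=\ff\quad\text{in }T_L,\\
\theta\mp\tau p=g^\pm,\qquad(\sigma^\pm)'-np=G^\pm\quad\text{on }\Sigma^\pm,\\
p=g^e\quad\text{on }\Sigma^e,\qquad\ell_-\sigma^+(0)-\ell_+\sigma^-(0)=g^0 .
\end{gather*}
\end{probm}

Up to the common factor $e^{r|k|}$, the norms become $|\cdot|_C,|\cdot|_M,|\cdot|_W,|\cdot|_S$, defined as before with weight $e^{-\lambda\xi}$ and with $1$ in place of $\jap k$. The coefficients are real, so we may treat real and imaginary parts separately.

We begin with the principal part. Let $H$ consist of the pairs $\ww\in H^1(T_L)^2$ with $\theta=\pm\tau p$ on $\Sigma^\pm$ and $p$ constant on $\Sigma^e$. Let $H_0$ be the subspace on which this constant is zero.

\begin{lemma}\label{lem-planar}
The map $\CD:H\to L^2(T_L)^2$ is an isomorphism, and $H_0$ has codimension one in $H$. There are $\alpha\in(0,1)$ and $C$, independent of $L$, such that for $\ww\in H_0$, $t\le1$ and concentric discs intersected with $T_L$,
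\begin{equation}\label{morrey}
t^{-\alpha}\|\nabla\ww\|_{L^2(B_t)}\le C\Big(\|\ww\|_{L^2(B_2)}+\sup_{t'\le2}(t')^{-\alpha}\|\CD\ww\|_{L^2(B_{t'})}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ww^*=\mathbf N(\xi,\psi)^\top$ be the linear element of $H$ with $p=\xi$. Then $H=H_0\oplus\R\ww^*$. By Lemma~\ref{lem-polar}(a),
\[
\det\mathbf N=-\frac{\tau_++\tau_-}{\kappa_++\kappa_-}>0 .
\]
Put $\vv=\mathbf N^{-1}\ww$. Then $\ww\in H_0$ exactly when $\vv$ is tangent to all three sides. Points have zero capacity, so such a field is an $H^1$ limit of smooth tangent fields that vanish near the vertices. Stokes' formula gives $\int\det\nabla\vv=\int\dv\vv=0$ on $H_0$, and hence $\int\det\nabla\vv\ge0$ on $H$. We also have the pointwise identity
\begin{equation}\label{det}
Q(\CD\ww)_1^2+\frac{(\CD\ww)_2^2}A=Q\theta_\xi^2+\frac{p_\psi^2}Q+\frac{\theta_\psi^2}A+Ap_\xi^2+2\det\nabla\ww .
\end{equation}

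Split $\nabla\vv=F_c+F_a$ into its conformal and anticonformal parts, so that $2\det\nabla\vv=|F_c|^2-|F_a|^2$. Then $\|F_a\|_{L^2}\le\|F_c\|_{L^2}$ on $H$, and $\vv\mapsto F_c$ is injective. This map is essentially $(\dv,\operatorname{curl})$. It is onto $L^2$, because the Dirichlet and Neumann problems for the Laplacian in a convex domain have $H^2$ solutions for $L^2$ data \cite[\S3.2.1]{Grisvard}, and $\ww^*$ supplies the mean of the divergence. By \eqref{det}, the determinant is negative definite on the two-dimensional space of gradients annihilated by $\CD$. Therefore $\CD\ww=\mathsf E(F_c-\mathsf KF_a)$ with piecewise constant linear maps, where $\mathsf E$ is invertible and $\|\mathsf K\|<1$. A Neumann series inverts $\CD$.

Now let $\ww\in H_0$ and $I(t)=\int_{B_t}|\nabla\ww|^2$. For almost every $t$, the integral $2\int_{B_t}\det\nabla\vv$ is the sum of $\int\vv\wedge d\vv$ over the arcs of $\partial B_t\cap T_L$. If an arc is closed or has both ends on one side, we may subtract the initial value of $\vv$ from the first factor. If its ends lie on different sides, then $|\vv|\le C\int|\nabla\vv|$ on it, the integral being taken over the arc. In both cases the contribution of the arc is at most $CtI'(t)$. By \eqref{det},
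\[
I(t)\le C_0tI'(t)+C\|\CD\ww\|^2_{L^2(B_t)},\qquad C_0\ge1 .
\]
Fix $\alpha<1/(2C_0)$ and integrate from $t$ to $1$. The term $I(1)$ is bounded by integrating \eqref{det} for a cutoff of $\ww$. This proves \eqref{morrey}.
\end{proof}

Consider translates of triangles $T_L$ with $L\ge l$. Along a subsequence, each of the four lines carrying $\Sigma^\pm,\Sigma^e,\Gamma_0$ converges or recedes to infinity. We call a nonempty limit $G$ a \emph{limit domain} and keep the names of the surviving sides. If $O\in\overline G$, we place $O$ at the origin; then $G=T_L$ with $l\le L\le\infty$.

A \emph{homogeneous solution} on $G$ is a triple $(\theta,p,\chi)$ such that
\begin{equation}\label{hom}
\begin{gathered}
\CD\ww+(0,\chi/Q)=0,\qquad\chi_\xi=p\quad\text{in }G,\\
\theta=\pm\tau p,\quad\dot\chi=np\ \text{ on }\Sigma^\pm,\qquad p=0\ \text{ on }\Sigma^e,\\
\ell_-\chi^+(O)=\ell_+\chi^-(O)\quad\text{if }O\in\overline G .
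\end{gathered}
\end{equation}
A dot denotes the derivative along a shock side parametrized by $\xi$. We require that, on unit discs, the $H^1$ and $C^\alpha$ norms of $\ww$ and the one-sided $C^\alpha$ norms of $\chi$ be $O(e^{\lambda\xi})$. Note that $\ww=0$ at each vertex; at $O$ this follows from $\tau_++\tau_-\ne0$.

\begin{proposition}\label{prop-liouville}
There is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$, every homogeneous solution on a limit domain vanishes.
\end{proposition}

We prove this through three lemmas. Define
\[
\fa(f,\phi)=\int_G\Big(Af_\xi\phi_\xi+\frac{f_\psi\phi_\psi+f\phi}Q\Big),\qquad\fj(f,\phi)=\int_G(f_\xi\phi_\psi-f_\psi\phi_\xi).
\]
Let $\phi\in H^1$ have bounded support and vanish on $\Sigma^e$. Multiply the two components of the first equation in \eqref{hom} by $\phi_\psi$ and $-\phi_\xi$, and integrate the term with $\chi$ by parts. This gives a single equation on both sides of $\Gamma_0$:
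\begin{equation}\label{weak}
\fa(p,\phi)+\fj(\theta,\phi)+\sum_\pm\frac{\kappa_\pm}{Q_\pm}\int_{\Sigma^\pm}\chi\phi\,d\xi=0 .
\end{equation}
In particular $\CL p=p$ in each open half, where $\CL=(1-M^2)\partial_\xi^2+\partial_\psi^2$. Stokes' formula removes $\theta$ from \eqref{weak} in two cases:
\begin{align}
\fj(\theta,\phi)&=\pm\tau_\pm\,\fj(p,\phi)\qquad\text{if also }\phi=0\text{ on }\Sigma^\mp,\label{J1}\\
\fj(\theta,\zeta\Psi'(p))&=-\sum_\pm\tau_\pm\int_{\Sigma^\pm}\Psi(p)\,\dot\zeta\,d\xi .\label{J2}
\end{align}
In \eqref{J2}, $\zeta$ is Lipschitz with bounded support, and $\Psi(p)$ is $\frac12p^2$ or $\frac12(p-\eta)_+^2$ with $\eta>0$. Both formulas are immediate for smooth functions vanishing near the vertices, and they extend by density.

\begin{lemma}\label{lem-energy}
Let $\lambda$ be sufficiently small. If a homogeneous solution is not zero, then $O\in\overline G$ and, after a change of sign, $\chi^+(O)>0$ and $\chi^-(O)>0$. Moreover $p\to0$ at infinity.
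\end{lemma}

\begin{proof}
Use \eqref{weak} and \eqref{J1} with a bump function supported near one shock side and away from the other sides. This bounds a local average of $\chi$ on that side by a local $H^1$ norm of $p$. Since $\dot\chi=np$, there is $R$, depending on $l$, such that
\begin{equation}\label{chi-loc}
|\chi(P)|\le C\|p\|_{H^1(B_R(P)\cap G)}\qquad(P\in\Sigma^\pm).
\end{equation}

For $\lambda<\lambda_1\le1$, $R'>0$ and $\mathbf x=(\xi,\psi)$, let $\zeta=\exp(2\lambda_1\min(|\mathbf x|,2R'-|\mathbf x|))$. The growth bound permits the test function $\zeta p$. By \eqref{J2},
\[
\fa(p,\zeta p)-\sum_\pm\frac{\tau}2\int_{\Sigma^\pm}p^2\dot\zeta\,d\xi+\sum_\pm\frac{\kappa}{2Qn}\int_{\Sigma^\pm}\zeta\,(\chi^2)^{\textstyle\cdot}\,d\xi=0 .
\]
Integrate the last term by parts. The endpoints on $\Sigma^e$ contribute nonnegative terms. By \eqref{chi-loc} and the trace theorem, all terms containing a derivative of $\zeta$ are at most $C\lambda_1\int\zeta(|\nabla p|^2+p^2)$. We fix $\lambda_1$ small, absorb these terms and let $R'\to\infty$. This yields
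\begin{equation}\label{energy}
\int_Ge^{2\lambda_1|\mathbf x|}(|\nabla p|^2+p^2)\le C\sum_\pm\chi^\pm(O)^2,
\end{equation}
with right side zero if $O\notin\overline G$.

If the right side vanishes, then $p=0$, and $\theta=\chi=0$ on the shock sides by \eqref{hom} and \eqref{chi-loc}. Also $\theta_\xi=\chi_\xi=0$. Followed upstream, each horizontal line either meets a shock side or reaches $\xi=-\infty$, where $\theta$ and $\chi$ tend to zero. So the solution vanishes.

Otherwise, $\chi^+(O)$ and $\chi^-(O)$ have the same strict sign by Lemma~\ref{lem-polar}(c). On unit discs, $\|p\|_{L^\infty}\le C\|p\|_{L^2}^{\alpha/(1+\alpha)}\|p\|_{C^\alpha}^{1/(1+\alpha)}$. Hence \eqref{energy} gives $p\to0$ provided $\lambda\le\lambda_0:=\alpha\lambda_1/2$.
\end{proof}

From now on we consider a solution as in Lemma~\ref{lem-energy} and seek a contradiction. Level sets and their components are taken in $\overline G$. On $\Gamma_0$ we write
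\[
\CB_0f=-f^+_\psi/Q_++f^-_\psi/Q_- .
\]

\begin{lemma}\label{lem-nodal}
There is a bounded, path-connected set $\mathcal K\subset\{p>0\}$ with $O\in\overline{\mathcal K}$ that contains a point of $\Sigma^+\cup\Sigma^-$ at which $\chi<0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $p$ takes positive values arbitrarily near $O$.} Define $Z$ by $\nabla Z=(p,-Q\theta)$ and $Z(O)=0$. It is continuous, and $C^1$ on each closed half. Near $O$,
\[
\CL Z=\chi>0,\qquad\CB_0Z=0\ \text{ on }\Gamma_0,\qquad\CB_\pm Z:=\tau_\pm Z_\xi\pm Z_\psi/Q_\pm=0\ \text{ on }\Sigma^\pm .
\]
By \eqref{obl}, $\CB_\pm$ differentiates in an outward direction, and $\dot Z=(1-\kappa Q\tau)p$ has the sign of $p$ on $\Sigma^\pm$.

Suppose that $p\le0$ near $O$. Integrating along a shock side and then horizontally, we get $Z\le0$ near $O$. By the strong maximum principle and Hopf's lemma, $Z<0$ in a punctured neighbourhood of $O$. At $O$ we have
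\[
\CB_++\CB_-+\CB_0=(\tau_++\tau_-)\partial_\xi .
\]
Hence there is a continuous function $Z_1$, linear on each half, with $\CB_\pm Z_1=\CB_0Z_1=1$. For small $\eta>0$, the function $Z-\eta Z_1$ has a local maximum at or near $O$. The maximum is not in an open half, where $\CL(Z-\eta Z_1)>0$. It is not on $\Sigma^\pm\setminus\{O\}$ or $\Gamma_0\setminus\{O\}$, where the corresponding operator gives $-\eta<0$. At $O$ the $\xi$-derivative would be nonpositive. The sum of the three operators would then be nonnegative by Lemma~\ref{lem-polar}(a), whereas it equals $-3\eta$. This contradiction completes the step.

\emph{Step 2: each component $\mathcal O$ of $\{p>0\}$ contains a shock point with $\chi<0$.} For $\eta>0$, the sets $\{p\ge\eta\}\cap\mathcal O$ and $\{p\ge\eta\}\setminus\mathcal O$ are compact and disjoint. Let $\zeta$ equal $1$ near the first and $0$ near the second, and put $\phi=\zeta(p-\eta)_+$. Then $\fj(\theta,\phi)=0$ by \eqref{J2}. If $\chi\ge0$ at all shock points of $\mathcal O$, then \eqref{weak} gives $\fa(p,\phi)\le0$. This forces $\phi=0$, which is false for small $\eta$.

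\emph{Step 3.} Choose three points close to $O$, one on each of $\Sigma^+,\Gamma_0,\Sigma^-$. We may choose each of them so that either $p\ne0$ there, or $p$ vanishes on a piece of the line through it. Join them by two segments, cutting off a closed region $G'\ni O$ on whose shock sides $\chi>0$.

The function $p$ is analytic in each open half. Where it vanishes on a piece of a line, it extends analytically from each side by odd reflection, after a rescaling of $\xi$. Hence $\{p>0\}$ meets the two segments in finitely many intervals. By Step 2, every component of $\{p>0\}\cap G'$ meets the segments, so there are finitely many such components. By Step 1, one of them has $O$ in its closure. Adjoin to it a path in $\{p>0\}$ leading to the point given by Step 2.
\end{proof}

\begin{lemma}\label{lem-nonosc}
No set $\mathcal K$ as in Lemma~\ref{lem-nodal} exists.
\end{lemma}

\begin{proof}
The reflection $(\psi,\theta)\mapsto(-\psi,-\theta)$ exchanges the two shocks. So we may assume that the point in question lies on the upper side $\Sigma$, at $\xi=t_1$. This side is either the reflected shock or the Mach stem. Unprimed constants refer to the upper half, and $M',Q'$ to the lower half. We write $f(t)$ for the value of $f$ on $\Sigma$ at $\xi=t$.

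\emph{Step 1: a subsolution.} Let $\mathcal E$ be the union of the components of $\{p<0\}$ that meet $\Sigma\cap\{\xi<t_1\}$. The connected set $\mathcal K\cup\{O\}$ separates this part of $\Sigma$ from the rest of the boundary and from infinity. Hence
\[
\up:=-p\,1_{\mathcal E}\ge0
\]
is a continuous $H^1$ function with bounded support. It vanishes on $\partial G$ outside $\Sigma\cap\{\xi<t_1\}$, and it equals $\max(-p,0)$ on that part. Since $\chi(t_1)<0$,
\begin{equation}\label{chi-up}
\chi(t)\le n\int_t^{t_1}\up(t')\,dt'\qquad(0\le t\le t_1).
\end{equation}
As $\chi(0)>0$, the function $\up$ does not vanish identically on $\Sigma$.

Put $\fb=\fa+\tau\fj$. For a locally bounded $\phi\in H^1_{\rm loc}(\overline G)$ with $\phi\ge0$, test \eqref{weak} with $\phi\min(\up/\eta,1)$ and use \eqref{J1}. The term in which the minimum is differentiated is nonnegative. Letting $\eta\to0$ and using \eqref{chi-up}, we obtain
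\begin{equation}\label{sub}
\fb(\up,\phi)\le\frac{\kappa n}Q\int_0^{t_1}\phi(t)\int_t^{t_1}\up(t')\,dt'\,dt .
\end{equation}

Suppose now that $\phi$ is continuous, smooth on each closed half, and satisfies
\begin{equation}\label{super}
\CL\phi\le\phi,\qquad\CB_0\phi\ge0 .
\end{equation}
Let $f\ge0$ have bounded support and vanish on the same part of $\partial G$ as $\up$. With $\mathcal N\phi=\phi_\psi/Q-\kappa A\phi_\xi$, Green's formula gives
\begin{equation}\label{green}
\fb(f,\phi)\ge\int_0^{t_1}f\,(\mathcal N\phi-\tau\dot\phi)\,dt,\qquad
\fb(\phi,f)\ge\int_0^{t_1}f\,(\mathcal N\phi+\tau\dot\phi)\,dt .
\end{equation}

Set $\nu=(1-M^2+\kappa^2)^{-1/2}$ and $\varrho=\nu(1+\kappa^2)$. We shall use the inequality
\begin{equation}\label{key}
\frac{\nu\kappa M^2}Q-\tau\varrho>\frac{\kappa n}{Q\varrho}.
\end{equation}
To prove it, multiply the difference of the two sides by $\kappa Q/\varrho$. By \eqref{obl} and \eqref{def-hn}, the result is
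\[
M_n^2-\kappa Q\tau-h\kappa^2+hM_n^2=h(\vartheta-M_n^2),
\]
which is positive by \eqref{Mn}.

\emph{Step 2: the reflected shock.} Here $M=M_+$ and $M'=M_-$. Take
\[
\phi=\cosh\big(\nu(\xi+\kappa\psi)\big)\ \ (\psi\ge0),\qquad
\phi=\cosh\big(\nu(\xi+\kappa\psi\,Q'/Q)\big)\ \ (\psi\le0).
\]
Then $\CB_0\phi=0$, and $\CL\phi=\phi$ in the upper half. In the lower half, $\CL\phi\le\phi$ amounts to
\[
M^2-M'^2\le\kappa^2(1-M'^4/M^4),
\]
which follows from Lemma~\ref{lem-polar}(b). On $\Sigma$ we have $\phi=\cosh\varrho t$ and $\mathcal N\phi=\nu\kappa M^2Q^{-1}\sinh\varrho t$. By \eqref{green}, \eqref{sub} and Fubini's theorem,
\[
\Big(\frac{\nu\kappa M^2}Q-\tau\varrho-\frac{\kappa n}{Q\varrho}\Big)\int_0^{t_1}\up(t)\sinh\varrho t\,dt\le0 .
\]
By \eqref{key}, $\up=0$ on $\Sigma$, a contradiction.

\emph{Step 3: the Mach stem.} Here $M=M_-<M'=M_+$. Let $M_t=M_n/\kappa$, so that $M^2=M_n^2+M_t^2$, and put
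\[
a=\nu\frac{1+M_n^2}{1-M_n^2},\qquad b=\nu\kappa\frac{1-M^2-M_t^2}{1-M_n^2},\qquad b'=\frac{Q'}Q\min(b,0).
\]
Direct computation gives
\[
a+\kappa b=\varrho,\qquad\kappa(1-M^2)a-b=\nu\kappa M^2,\qquad(1-M^2)a^2+b^2=1 .
\]
Take $\phi=e^{-a\xi-b\psi}$ for $\psi\ge0$ and $\phi=e^{-a\xi-b'\psi}$ for $\psi\le0$. Then $\CB_0\phi=\max(b,0)\phi/Q\ge0$, and $\CL\phi=\phi$ in the upper half.

In the lower half we need $(1-M'^2)a^2+b'^2\le1$. This is clear if $b\ge0$. If $b<0$, then $|b|/a\le\kappa M_t^2=M_nM_t\le M^2/2$, and hence
\[
(1-M'^2)a^2+b'^2=1-(M'^2-M^2)\Big(a^2-b^2\frac{M'^2+M^2}{M^4}\Big)\le1 .
\]
Thus \eqref{super} holds. On $\Sigma$ we have $\phi=e^{-\varrho t}$, and \eqref{key} gives
\[
\mathcal N\phi+\tau\dot\phi\ge\frac{\kappa n}{Q\varrho}e^{-\varrho t}.
\]

Let $\Lambda=\max(\up/\phi)>0$, $\Lambda'=\Lambda(1-e^{-\varrho t_1})$ and $f=(\up-\Lambda'\phi)_+$. Then $f\not\equiv0$, and $\int_t^{t_1}\up\le\Lambda'e^{-\varrho t}/\varrho$. By \eqref{sub} and \eqref{green},
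\[
\fa(f,f)=\fb(\up,f)-\Lambda'\fb(\phi,f)\le0,
\]
which is again a contradiction.
\end{proof}

Lemmas~\ref{lem-energy}--\ref{lem-nonosc} prove Proposition~\ref{prop-liouville}. We can now solve Problem M.

\begin{proposition}\label{prop-mode}
Let $0<\lambda\le\lambda_0$ and $L\ge l$. For all data with finite norms below, {\bf Problem M} has a unique solution, and
\[
|\ww|_W+\sum_\pm|\sigma^\pm|_S+|\chi|_C\le C\Big(|\ff|_M+\sum_\pm\big(|g^\pm|_W+|G^\pm|_C\big)+|g^e|_W+|g^0|\Big),
\]
with $C$ independent of $L$.
\end{proposition}

\begin{proof}
The three forms $\theta-\tau_+p$, $\theta+\tau_-p$ and $p$ are pairwise independent. For each vertex, solve on all of $T_L$ the two algebraic conditions that belong to the adjacent sides. Combine the three results using the barycentric coordinates of $T_L$. This gives a pair that satisfies all three conditions and is bounded in $|\cdot|_W$ by the data. Subtracting it, we may assume $g^\pm=g^e=0$.

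By \eqref{morrey},
\begin{equation}\label{loc}
|\nabla\ww|_M\le C(|\ww|_C+|\chi|_C+|\ff|_M).
\end{equation}
On each half, $\chi_\xi=p$ and $\chi_\psi=\pm\kappa^{-1}((\sigma^\pm)'-p)^\flat+\CJ p_\psi$. Since $|\CJ f|_M\le\lambda^{-1}|f|_M$, the norm $|\nabla\chi|_M$ obeys the same bound as in \eqref{loc}, with $|G^\pm|_C$ added. It therefore suffices to estimate $\sup e^{-\lambda\xi}(|\ww|+|\chi|)$.

If that estimate fails, there are lengths $L_i$ and solutions for which the supremum equals $1$ while the data tend to zero. Let it be attained at $P_i=(\xi_i,\psi_i)$. Translate $P_i$ to the origin and divide by $e^{\lambda\xi_i}$. The gradient bounds and Morrey's lemma give local uniform convergence of a subsequence on each closed half of a limit domain, together with weak $H^1$ convergence of $\ww$. The limit is a nonzero homogeneous solution. This contradicts Proposition~\ref{prop-liouville}, and the estimate follows.

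For existence, fix $L$. The conditions on $\sigma^\pm$ express $\chi$ through $p$, the data and the single number $\sigma^+(0)$. The map $(\ww,\sigma^+(0))\mapsto\chi$ is compact from $|\cdot|_W$ to $|\cdot|_M$. By Lemma~\ref{lem-planar}, $\CD$ has index $-1$ as a map from $\{\ww\in H_0:|\ww|_W<\infty\}$ to $\{|\ff|_M<\infty\}$. The additional unknown $\sigma^+(0)$ raises the index to zero. The estimate shows that the operator is injective, so it is bijective.
\end{proof}

\section{Solution of the three-dimensional problem}\label{sec-final}

{\bf The linear problem.} Regard the right sides of \eqref{Lin} as a given element
\[
\mathbf d=(\ff;\ F,\mathbf F,G^\pm;\ g^\pm,g^e;\ g^0)\in\mathbb D:=\CM^2\times\CC^6\times\CW^3\times\CS,
\]
with $g^0$ independent of $\xi$. We claim that \eqref{Lin} and \eqref{mean} have a unique solution $\XX=\mathbb S\mathbf d$, and that $\mathbb S:\mathbb D\to\mathbb X$ is bounded.

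For $k\ne0$ we have $ik\varpi_k=(k^2\chi_k+ikF_k)/Q$. After scaling, Proposition~\ref{prop-mode} applies with $\ff_k-(0,ikF_k/Q)$ in place of $\ff$. It bounds
\[
|\ww_k|_{W,k}+\sum_\pm|\sigma_k^\pm|_{S,k}+|k||\chi_k|_{C,k}
\]
by the norms of the $k$th mode of the data, uniformly in $k$. The first two lines of \eqref{Lin} then give $V_k$ with the same bound in $|\cdot|_{C,k}$.

For $k=0$, we remove the boundary data as in the proof of Proposition~\ref{prop-mode}. Lemma~\ref{lem-planar} then determines $\ww_0$ and $c$, with the required estimate. The last equation in \eqref{Lin} and \eqref{mean} determine $\sigma_0^\pm(0)$, and $\sigma_0^\pm$ and $V_0$ follow by integration. Summing over $k$ proves the claim. By uniqueness, real data give a real solution.

\smallskip
\noindent{\bf Proof of Theorem~\ref{thm2}.}
Let $\mathbb N(\XX)$ denote the data defined by \eqref{N1} and \eqref{data}. Then Problem B is the equation
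\[
\XX=\mathbb S\,\mathbb N(\XX).
\]
We first estimate the compositions with the prescribed functions. Expand
\[
(p_e-p_0)(Y,z)=\sum_{i\ge0}c_i(\psi,z)(Y-\psi)^i .
\]
Cauchy's estimates bound $c_i$ and $\partial_\psi c_i$ by $C\ve r^{-i}$ on $|\operatorname{Im}z|<2r$. Hence $\|c_i\|_\CW\le C\ve r^{-i}$. Since $\CW$ is an algebra, the series converges in $\CW$ for small $\XX$. Its norm and its Lipschitz constant in $\XX$ are at most $C\ve$. The same argument applies to $g^0$ in $\CS$. It also applies to $(U^{I\pm}-U_0^{I\pm})(X,s^\pm,z)$ in $\CW$, on expanding in $X-\xi$ and $s^\pm\mp\kappa_\pm\xi$.

The other components of $\CZ^\pm$ are bounded linear functions of $\XX$ with values in $\CW$. Likewise $\CU$ is a bounded linear function of $\XX$ with values in $\CC$. By Lemma~\ref{lem-spaces}, we have $\mathcal H_i(\hat p,\CZ^\pm)\in\CW$, $\ff\in\CM$ and $\CJ(\mathcal G_3(\CU)\CU_z)\in\CC$. In view of the orders of vanishing of $\mathcal G_i$ and $\mathcal H_i$,
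\begin{align*}
\|\mathbb N(\XX)\|&\le C(\ve+\|\XX\|^2),\\
\|\mathbb N(\XX)-\mathbb N(\XX')\|&\le C(\ve+\|\XX\|+\|\XX'\|)\|\XX-\XX'\|
\end{align*}
for small $\XX,\XX'$ and $\ve$. Moreover, $\mathbb N(\XX)$ is a Lipschitz function of $(U^{I\pm},\iota,p_e)$.

Choose first $R_0$ and then $\ve_0$ small. Then $\mathbb S\mathbb N$ is a contraction of the ball $\|\XX\|\le R_0$. Its fixed point satisfies $\|\XX\|\le C\ve$ and is a Lipschitz function of the data. $\square$

\smallskip
\noindent{\bf Proof of Theorem~\ref{thm1} and Corollary~\ref{cor-mach}.}
By Lemma~\ref{lem-equiv}, the fixed point generates a solution of Problem A, and it is the only solution generated by an element of the ball. The bounds on $U^\pm$ and $p$ in \eqref{est-main} follow from $\CU\in\CC^9$ and $\hat p\in\CW\subset C^\alpha$, because $\Phi$ is bi-Lipschitz. The bound on the triple line follows from \eqref{def-edge} and $\sigma^\pm\in\CS$.

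On the shocks, $\sigma^\pm_z$ and $\sigma^\pm_\xi=n\hat p+G^\pm$ are traces of elements of $\CW$. On $\Gamma_0$, we have $Y_\xi=\theta\in\CW$, and $Y_z$ is Lipschitz by \eqref{dY}. Hence the three graphs are $C\ve$-close to the background planes in $C^{1,\alpha}$.

Suppose finally that the incoming flow is admissible. The four surfaces divide a neighbourhood of the triple line into four regions. The Euler equations hold in each region and \eqref{RH} holds on each surface. The flow is bounded, so the triple line carries no source, and the flow is a weak solution in the whole neighbourhood. The pressure inequalities at the shocks and the conditions $M<1$ are strict at the background, and they persist for small $\ve$. The last assertion of the corollary is a consequence of uniqueness. $\square$

\end{document}
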